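# Photonic Laughlin states in a lossy cavity with arbitrarily weak interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the $N$-photon Laughlin state can be prepared in a twisted optical cavity even when the interaction energy $V_0$ is far below the loss rate $\gamma$. Existing protocols rely on blockade and need $V_0\gg\gamma$; that of Dutta and Mueller needs $V_0/\gamma\gg10N^2\ln N$. We remove this condition within the same model. A single Gaussian spot is repeatedly squeezed and unsqueezed as it is scanned across the lowest Landau level. The scan reproduces the contact pseudopotential with a gain quadratic in the number of squeezed photons, while the loss grows only linearly. The squeezing can itself be generated by ordinary coherent drives. We prove that for every $N$ and every $V_0/\gamma>0$, these drives produce the Laughlin state with any prescribed fidelity below one, without postselection, in a time shorter than $1/V_0$. The cost is an intracavity field that grows polynomially with $N$, $\gamma/V_0$, and the inverse error.

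## I. Introduction

The Laughlin state is the simplest quantum fluid whose excitations carry fractional charge and statistics [1,2]. Its bosonic version, at filling $\nu=1/2$, requires only a Landau level and a contact repulsion [3], and both are now available for light. Noncoplanar resonators provide photonic Landau levels [4], and two-photon Laughlin states have been observed with Rydberg polaritons [5] and in superconducting circuits [6]. The obstacle to larger states is that photons leave the system before the interaction can order them.

Many preparation schemes address this competition. They use multiphoton resonances [7], flux insertion [8], or frequency-selective pumps [9]. Dutta and Mueller [10] proposed adding the photons one at a time with coherent drives. From numerics at small $N$, they estimated a preparation time of order $(N/V_0)\ln N$ and the requirement

$$V_0/\gamma\gg10N^2\ln N, \tag{1}$$

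which they identified as the main experimental difficulty. Recent proposals replace the sequence by a single adiabatic ramp [11] or use engineered reservoirs on a lattice [12]. To our knowledge, every high-fidelity proposal for a lossy cavity must spectrally resolve a many-body gap set by the bare interaction. None therefore operates at $V_0<\gamma$, the usual regime of Kerr media and exciton-polaritons [13].

Here we show that the model of Ref. [10] has no threshold in $V_0/\gamma$. For any $N\ge1$, $V_0>0$, $\gamma\ge0$, and $0<\eta<1/2$, we construct drives that take the empty cavity to a state $\rho(T)$ with

$$\langle\Phi_N|\rho(T)|\Phi_N\rangle\ge1-\eta,\qquad T\le\frac{\eta}{V_0+\gamma}, \tag{2}$$

where $\Phi_N$ is the Laughlin state. No measurement or feedback is involved. The protocol has two versions. The first supplements the coherent drives with a two-photon drive, which squeezes one Gaussian mode at a time up to a squeezing parameter $r_0$ with

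$$S\equiv\sinh^2r_0=\tilde O\big[N^6\eta^{-2}(1+\gamma/V_0)\big]. \tag{3}$$

The second uses only the coherent one-photon drives of Ref. [10]. They build up a classical field, later removed, whose photon number is at most

$$n_{\rm cl}=\tilde O\big[N^{26}\eta^{-6}(1+\gamma/V_0)^2\big]. \tag{4}$$

The symbol $\tilde O$ omits absolute constants and powers of $\ln[N(1+\gamma/V_0)/\eta]$. In both versions the drive amplitudes and modulation frequencies, in units of $V_0$, are polynomially bounded in $N$, $1/\eta$, and $\gamma/V_0$.

We build on two ideas from few-mode quantum optics. The first is that a large displacement lets a weak Kerr nonlinearity outrun loss. Lingenfelter, Roberts, and Clerk used this to generate Fock states [14], and Yuan *et al.* extended it to universal control of one mode, including control by one-photon drives alone [15]. The second is that squeezing amplifies nonlinear interactions [16]. Our closest precedent is Hamiltonian amplification by cycling the squeezing axis [17], which Tiwari *et al.* applied to a cross-Kerr gate in the presence of loss [18].

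These methods do not carry over directly to a Landau level, where squeezing all the orbitals produces a nonlocal interaction that does not annihilate $\Phi_N$. What we add is a way to amplify the pseudopotential itself, a realization of it with coherent drives, and error bounds that are polynomial in $N$ with all the infinitely many orbitals retained.

Section II defines the model. In Sec. III we give a rigorous version of sequential photon addition without loss. Section IV accelerates it by squeezing and derives Eq. (3). Section V eliminates the two-photon drive and derives Eq. (4). The powers of $N$ in these bounds are large, and we do not claim that the protocol is practical as it stands. We return to its limitations in Sec. VI.

## II. The physical system

### A. Hamiltonian and loss

We adopt the lowest-Landau-level model of Ref. [10], with $\hbar=1$, and refer to its particles as photons. The operator $a_m$ annihilates a photon in the orbital $\phi_m=z^me^{-|z|^2/2}/\sqrt{\pi m!}$, where $m=0,1,\dots$. The photon number is $\hat N=\sum_ma_m^\dagger a_m$ and the angular momentum is $\hat L=\sum_mm\,a_m^\dagger a_m$. The single-particle energy, including the harmonic trap, is a linear combination of $\hat N$ and $\hat L$, and we remove it by passing to a rotating frame. This leaves

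$$H=V_0h+\sum_m\big[\lambda_m(t)a_m^\dagger+{\rm H.c.}\big],\qquad h=\sum_{s\ge0}2^{-(s+1)}A_s^\dagger A_s, \tag{5}$$

where $A_s=\sum_{m=0}^s\binom sm^{1/2}a_ma_{s-m}$ and the $\lambda_m$ are the coherent drives. Equivalently, $h$ is the sum over pairs of the projector onto zero relative angular momentum. Every mode decays at rate $\gamma$:

$$\dot\rho=-i[H,\rho]+\gamma\sum_m\Big(a_m\rho a_m^\dagger-\tfrac12\{a_m^\dagger a_m,\rho\}\Big). \tag{6}$$

### B. Gaussian spots

The normalized Gaussian mode $|z\rangle$ centered at $z$, which we call a spot, is annihilated by

$$b_z=e^{-|z|^2/2}\sum_m\frac{z^m}{\sqrt{m!}}\,a_m . \tag{7}$$

Since $b_z^2=e^{-|z|^2}\sum_sz^sA_s/\sqrt{s!}$, integration over the plane gives

$$\hat N=\int\frac{d^2z}{\pi}\,b_z^\dagger b_z,\qquad h=\int\frac{d^2z}{\pi}\,b_z^{\dagger2}b_z^2 . \tag{8}$$

Both operators are invariant under magnetic translations. We may therefore write $h$ in the form (5) using orbitals $\phi_{m,z}$ centered at any point $z$. In that basis $a_0=b_z$.

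### C. Laughlin states and the many-body gap

Let $\mathcal V_n=\prod_{j<k\le n}(z_j-z_k)$. With the Gaussian factor placed in the measure, the $n$-photon Laughlin state is

$$\Phi_n=\frac{\mathcal V_n^2}{\sqrt{Z_n}},\qquad Z_n=\int|\mathcal V_n|^4\prod_{j=1}^ne^{-|z_j|^2}\frac{d^2z_j}{\pi}, \tag{9}$$

and $\Phi_0$ is the vacuum. The zero modes of $h$ are spanned by products of $\mathcal V_n^2$ with symmetric polynomials. Thus none has $L<n(n-1)$, and $\Phi_n$ is the only one with $L=n(n-1)$.

Let $\Pi$ project onto the zero modes. Let $h^+$ be the inverse of $h$ on their orthogonal complement, extended by zero. Following the proofs of the fermionic Laughlin gap [19], Seidel and Tang showed that the spectrum of $h$ on the plane avoids the interval $(0,3/250)$ for every particle number [20]. Hence

$$\|h^+\|\le250/3 . \tag{10}$$

We apply this bound only on the finite-dimensional space $\mathcal B$ of states with at most $N+1$ photons and $L\le2N^2$. It is therefore needed only for the polynomial dependence on $N$, and the absence of a threshold does not rely on it.

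### D. Error estimates

Throughout, $C$ denotes a positive absolute constant that may change from line to line, and $0<\delta<1$ is an accuracy parameter. We use three elementary tools.

First, expanding Eq. (6) in the number of loss events gives $\rho(T)\ge|\Psi(T)\rangle\langle\Psi(T)|$. Here $\Psi$ starts from the vacuum and solves $i\dot\Psi=G\Psi$ with $G=H-i\gamma\hat N/2$. This evolution cannot increase norms, in any unitary frame. It also keeps all moments of $\hat N$ finite, since $h$ conserves photon number and our drives are at most quadratic. For a continuous, piecewise differentiable trial state with $\psi(0)=\Psi(0)$, Duhamel's formula gives

$$\|\Psi(T)-\psi(T)\|\le\int_0^T\|\mathcal R_G[\psi]\|\,dt,\qquad\mathcal R_G[\psi]\equiv i\dot\psi-G\psi . \tag{11}$$

We call $\mathcal R_G[\psi]$ the residual. We will show that $\Psi(T)$ lies within $C\delta$ of $\Phi_N$, up to a phase. The fidelity is then at least $1-2C\delta$, and we take $\delta$ to be a small fixed multiple of $\eta$.

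Second, a rapidly oscillating part $Y(t)$ of the generator can be absorbed into the trial state. With $F(t)=\int_0^tY\,dt'$, differentiation gives the exact identity

$$\mathcal R_G[(1-iF)\psi]=\mathcal R_{G-Y}[\psi]+F\dot\psi+iGF\psi . \tag{12}$$

Third, all our trial states contain at most $N+8$ photons, and operator norms below refer to the action on such states. A normal-ordered product of $k\le4$ field operators, with a kernel of operator norm at most one, then has norm at most $CN^{k/2}$. The kernel of $h$ is a projector, and contracting some of its indices with unit vectors cannot increase its norm.

## III. Laughlin state preparation without loss

### A. Overview

Following Ref. [10], we pass from $\Phi_n$ to $\Phi_{n+1}$ by driving the mode $m=2n$. We use resonant pulses in place of frequency sweeps because their errors are easier to bound. Time $u$ is measured in units of the inverse interaction energy, and a prime denotes $d/du$.

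We construct a coherent drive $X(u)$ of amplitude at most one and a trial state $\chi(u)\in\mathcal B$ with $\|\chi\|,\|\chi'\|\le C$. The trial state runs from $\Phi_0$ to $(-i)^N\Phi_N$ in a time $\Theta$, and

$$\int_0^\Theta\|\mathcal R_{h+X}[\chi]\|\,du\le C\delta,\qquad1\le\Theta\le CN^4/\delta . \tag{13}$$

The main step is a lower bound on the transition matrix element, which Ref. [10] evaluated numerically for small $n$.

### B. Matrix elements

The highest power of $z_{n+1}$ in $\mathcal V_{n+1}^2$ is $z_{n+1}^{2n}$, and its coefficient is $\mathcal V_n^2$. Consequently

$$a_{2n}\Phi_n=0,\qquad a_{2n}\Phi_{n+1}=c_n\Phi_n,\qquad c_n^2=(n+1)\,(2n)!\,\frac{Z_n}{Z_{n+1}} . \tag{14}$$

We have $c_0=1$, and $c_n\le\|a_{2n}^\dagger\Phi_n\|=1$.

For a lower bound, let $n\ge2$ and let $\langle\cdot\rangle$ denote the average over positions in the state $\Phi_n$. The function $p(z)=e^{-|z|^2/n}/n$ integrates to one against $d^2z/\pi$, so

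$$\frac{Z_{n-1}}{Z_n}=\Big\langle p(z_n)\,e^{|z_n|^2}\prod_{j<n}|z_n-z_j|^{-4}\Big\rangle . \tag{15}$$

Since $\langle\sum_j|z_j|^2\rangle=L+n=n^2$, we have $\langle|z_n|^2\rangle=n$. Jensen's inequality and permutation symmetry now give

$$\ln\frac{Z_{n-1}}{Z_n}\ge n-1-\ln n-\frac2n\big\langle\ln|\mathcal V_n|^4\big\rangle . \tag{16}$$

Hadamard's inequality for the matrix $z_j^k/\sqrt{2^kk!}$, with $0\le k<n$, yields

$$|\mathcal V_n|^2\le e^{\sum_j|z_j|^2/2}\prod_{k<n}2^kk! . \tag{17}$$

Thus $\langle\ln|\mathcal V_n|^4\rangle\le n^2+n(n-1)\ln2+2\sum_{k<n}\ln k!$. By Stirling's formula, $\sum_{k<n}\ln k!=\frac12n^2\ln n-\frac34n^2+O(n)$. Equation (16) becomes

$$\ln(Z_{n-1}/Z_n)\ge-2n\ln(2n)+2n-\ln n-C .$$

Adding $\ln[n(2n-2)!]=2n\ln(2n)-2n-\frac12\ln n+O(1)$, we obtain

$$c_{n-1}^2\ge\frac{1}{Cn^{3/2}},\qquad\sum_{n=0}^{N-1}\frac1{c_n}\le CN^{7/4}. \tag{18}$$

### C. Pulse protocol

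Let $x_n=a_{2n}+a_{2n}^\dagger$. The state $a_{2n}^\dagger\Phi_n$ has the quantum numbers of $\Phi_{n+1}$. The state $a_{2n}^\dagger\Phi_{n+1}$ has $n+2$ photons and $L=n(n+3)<(n+2)(n+1)$, so it is orthogonal to all zero modes. Together with Eq. (14), this shows that

$$\Pi x_n\Phi_n=c_n\Phi_{n+1},\qquad\Pi x_n\Phi_{n+1}=c_n\Phi_n .$$

On the span of these two states, $x_n$ has norm at most $\sqrt3$.

In step $n=0,\dots,N-1$ we apply $X=f(u)x_n$, where $0\le u\le u_n$ is counted from the start of the step and

$$f=f_0\sin\frac{\pi u}{u_n},\qquad u_n=\frac{\pi^2}{4f_0c_n},\qquad f_0=\delta N^{-9/4}. \tag{19}$$

The angle $\vartheta=c_n\int_0^uf$ then runs from $0$ to $\pi/2$. Define

$$\xi=(-i)^n(\cos\vartheta\,\Phi_n-i\sin\vartheta\,\Phi_{n+1}),\qquad\chi=\xi-f\,h^+x_n\xi . \tag{20}$$

Because $f$ vanishes between steps, $\chi$ is continuous. It lies in $\mathcal B$ because $h^+$ conserves $\hat N$ and $\hat L$. Using $i\xi'=f\Pi x_n\xi$ and $hh^+=1-\Pi$, we find

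$$\mathcal R_{h+X}[\chi]=-i(fh^+x_n\xi)'+f^2x_nh^+x_n\xi . \tag{21}$$

By Eq. (10), the norm of this vector is at most $C(|f'|+\sqrt Nf^2)$. Its integral over the step is at most $Cf_0\sqrt N/c_n$. Summing the errors and the durations with Eq. (18) proves Eq. (13).

## IV. Amplifying the interaction

### A. Overview

Squeezing multiplies a mode operator by roughly $\sqrt S$. The interaction contains four such operators and the loss contains two, so their ratio can improve by a factor of order $S$.

The difficulty is to preserve the form of the interaction. Squeezing every orbital, $a_m\to a_m\cosh r+a_m^\dagger\sinh r$, sends $b_z$ to $b_z\cosh r+b_{\bar z}^\dagger\sinh r$. The amplified interaction then couples each point $z$ to its mirror image $\bar z$.

We instead squeeze a single spot. At leading order this amplifies only $b_z^{\dagger2}b_z^2$ and $b_z^\dagger b_z$. By Eq. (8), scanning the spot turns the first term into $h$ and the second into a uniform frequency shift. We then run the pulses of Sec. III at the speed set by the amplified interaction.

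### B. Squeezing a single spot

Write $b=b_z$ and define

$$U=\exp\!\Big[\frac r2\big(e^{i\varphi}b^{\dagger2}-e^{-i\varphi}b^2\big)\Big],\qquad U^\dagger bU=b\cosh r+e^{i\varphi}b^\dagger\sinh r . \tag{22}$$

At fixed $z$ and $\varphi$, this transformation is generated by the two-photon drive

$$H_{\rm sq}=i\dot UU^\dagger=\frac{\dot r}{2}\big(ie^{i\varphi}b^{\dagger2}+{\rm H.c.}\big). \tag{23}$$

In the basis centered at $z$, we have $A_0=b^2$ and $A_s=2ba_s+\tilde A_s$ for $s\ge1$, where $\tilde A_s$ does not contain $b$. Therefore

$$h=\tfrac12b^{\dagger2}b^2+2b^\dagger b\,M_z+W_z+\tilde h, \tag{24}$$

$$M_z=\sum_{s\ge1}2^{-s}a_s^\dagger a_s,\qquad W_z=\sum_{s\ge2}2^{-s}\big(b^\dagger a_s^\dagger\tilde A_s+{\rm H.c.}\big),$$

and $\tilde h$ is independent of $b$. The operator $W_z$ consists of two blocks of the kernel of $h$, so $\|W_z\|\le CN^2$.

The operator $U^\dagger hU$ contains the harmonics $e^{ik\varphi}$ with $|k|\le2$. Averaging over $\varphi=0,2\pi/3,4\pi/3$ keeps only $k=0$. With $\sigma=\sinh^2r$, conjugation followed by this average gives

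$$b\to b\cosh r,\qquad b^\dagger b\to(1+2\sigma)b^\dagger b+\sigma,$$

$$b^{\dagger2}b^2\to(1+6\sigma+6\sigma^2)b^{\dagger2}b^2+(8\sigma+12\sigma^2)b^\dagger b+\sigma+3\sigma^2 .$$

Hence $\hat N\to\hat N+\sigma(2b^\dagger b+1)$, and

$$\begin{aligned}h\to{}&3\sigma^2\big(b^{\dagger2}b^2+2b^\dagger b\big)+\tfrac12(\sigma+3\sigma^2)\\&+\sigma\big[3b^{\dagger2}b^2+4b^\dagger b+2(2b^\dagger b+1)M_z\big]\\&+h+(\cosh r-1)W_z .\end{aligned} \tag{25}$$

These relations are exact. The first line of Eq. (25) is the useful one, and the other two will be treated as errors.

### C. Scanning the spot

We visit the $J$ points of a square lattice of spacing $q^{-1/2}$ that lie in the disk $|z|\le R$, where

$$q=1+\ln(N^2\Theta/\delta),\qquad R^2=8(2N^2+q). \tag{26}$$

Each point carries the weight $\mu=1/(\pi q)$. The total weight $K=\mu J$ lies between $R^2/2$ and $2R^2$. We claim that for every normalized $\psi\in\mathcal B$,

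$$\Big\|\Big(\mu\sum_zb_z^\dagger b_z-\hat N\Big)\psi\Big\|+\Big\|\Big(\mu\sum_zb_z^{\dagger2}b_z^2-h\Big)\psi\Big\|\le CN^2e^{-q}. \tag{27}$$

Consider first the infinite lattice. Poisson summation expresses $\mu\sum_z|z\rangle\langle z|$ as a sum over $\mathbf k\in\mathbb Z^2$ of the operators

$$\int\frac{d^2z}{\pi}\,e^{2\pi i\sqrt q\,\mathbf k\cdot\mathbf z}\,|z\rangle\langle z| ,$$

where $\mathbf z=({\rm Re}\,z,{\rm Im}\,z)$. Each is a magnetic translation multiplied by $e^{-\pi^2q|\mathbf k|^2/2}$, and the term $\mathbf k=0$ is the identity.

For the interaction, $b_z^{\dagger2}b_z^2$ is twice the sum over pairs of the projector onto $|z\rangle|z\rangle$. This state has zero relative angular momentum, and its center of mass is the coherent state $|\sqrt2z\rangle$. The same formula applies to the center of mass with $q$ replaced by $q/2$, and its $\mathbf k=0$ term is the pair projector in $h$. The remaining terms add up to at most $Ce^{-q}$ per particle or pair.

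Now consider the omitted points. A state in $\mathcal B$ occupies only orbitals with $m\le2N^2$, so

$$\|b_z\psi\|^2\le(N+1)e^{-|z|^2}\sum_{m\le2N^2}\frac{|z|^{2m}}{m!}\le(N+1)\,4^{N^2}e^{-|z|^2/2}.$$

The points with $|z|>R$ thus contribute at most $CN^22^{N^2}e^{-R^2/8}\le CN^2e^{-q}$. This proves Eq. (27).

We also need the operator inequality

$$\mu\sum_z\big(b_z^\dagger b_z+M_z\big)=2\int\frac{d^2w}{\pi}\Big(\mu\sum_ze^{-|w-z|^2}\Big)b_w^\dagger b_w\le C\hat N, \tag{28}$$

where the equality follows by evaluating the integral in the basis centered at each $z$.

### D. Constraint from photon loss

A cycle consists of $3J$ consecutive pulses, one for each point and each of the three phases. During a pulse, $r$ rises from $0$ to $r_0$ and returns to $0$ at a constant rate $|\dot r|=\kappa$. We choose

$$S=\sinh^2r_0=K\,(K+\Theta/\delta)\,(1+\gamma/V_0). \tag{29}$$

With Eqs. (13) and (26), this is Eq. (3).

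An overbar will denote an average over the cycle. Since $r$ is uniformly distributed on $[0,r_0]$ and $r_0>1$,

$$\frac{S^2}{Cr_0}\le\overline{\sigma^2}\le S^2,\qquad\overline\sigma\le\frac S{r_0},\qquad\overline{\cosh r}=\frac{\sqrt S}{r_0}. \tag{30}$$

Define the amplified interaction energy and the total time by

$$V_*=3V_0\overline{\sigma^2}/K,\qquad T=\Theta/V_* .$$

Neither depends on $\kappa$. Equations (29) and (30) give $T\le C\delta/(V_0+\gamma)$, which is the time bound in Eq. (2).

We accelerate the pulses of Sec. III and shift their frequency by $2V_*$:

$$X_*(t)=V_*\,e^{-2iV_*t\hat N}X(V_*t)\,e^{2iV_*t\hat N}.$$

The applied Hamiltonian is $H=V_0h+H_{\rm sq}+UX_*U^\dagger$. Its last term is linear in the field, so it is a coherent drive. In the frame defined by $U(t)$, the generator is

$$G=G_0+X_*,\qquad G_0=U^\dagger\big(V_0h-i\gamma\hat N/2\big)U . \tag{31}$$

This frame coincides with the original one at the end of every pulse.

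To find $\overline{G_0}$, we average Eq. (25) over $r$ and over the points, using $J^{-1}\sum_z=(\mu/K)\sum_z$. On $\mathcal B$ there are four contributions.

1. By Eq. (27), the first line of Eq. (25) gives $V_*(h+2\hat N)+E$, up to an error $CV_*N^2e^{-q}$. Here $E=V_0(\overline\sigma+3\overline{\sigma^2})/2$ is a real constant.

2. The second line is nonnegative, conserves photon number, and is at most $C\sigma N(b_z^\dagger b_z+M_z)$. By Eq. (28), it contributes at most $CV_0\overline\sigma N^2/K\le CV_*N^2/S$.

3. The third line contributes at most $CV_0N^2\sqrt S/r_0\le CV_*N^2K/S^{3/2}$. Since $S\ge K^2$, this is at most $CV_*N^2/S$.

4. The loss contributes at most $C\gamma[N+\overline\sigma(1+N/K)]\le C\gamma S/r_0\le CV_*\gamma K/(V_0S)$.

For normalized $\psi\in\mathcal B$, we conclude that

$$\big\|\big[\overline{G_0}-V_*(h+2\hat N)-E\big]\psi\big\|\le CV_*\Big(N^2e^{-q}+\frac{N^2}{S}+\frac{\gamma K}{V_0S}\Big)\le\frac{C\delta}{T}. \tag{32}$$

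The last step uses Eqs. (26) and (29) and $K\ge N^2$. Loss enters only through $\gamma/(V_0S)$, which is why there is no threshold.

Define $\psi_0(t)=e^{-i(2V_*\hat N+E)t}\chi(V_*t)$. By Eqs. (13) and (32), its residual with respect to $\overline{G_0}+X_*$ integrates to at most $C\delta$.

### E. Constraint on the scan rate

It remains to justify replacing $G_0$ by its average. Set $g=V_0N^2S^2$. Conjugation by $U$ costs at most a factor $C\sqrt S$ per field operator, and $\gamma\le V_0S$. Hence $\|G_0\|$, $\|G\|$, and $\|\dot\psi_0\|$ are at most $Cg$. Equation (30) gives $1\le gT\le CN^2K\Theta r_0$. We divide $T$ into a whole number of cycles of length

$$t_c=\frac{T}{\lceil(gT)^2/\delta\rceil}. \tag{33}$$

Apply Eq. (12) with $Y_1=G_0-\overline{G_0}$. Its integral $F_1$ vanishes at the end of each cycle and satisfies $\|F_1\|\le Cgt_c$. The trial state $\psi_1=(1-iF_1)\psi_0$ has at most $N+5$ photons and obeys $\|\psi_1\|\le C$ and $\|\dot\psi_1\|\le Cg$. Its residual satisfies

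$$\int_0^T\|\mathcal R_G[\psi_1]\|\,dt\le C\delta+Cg^2t_cT\le C\delta . \tag{34}$$

The state $\psi_1$ starts in the vacuum and ends in $\Phi_N$, up to a phase. Equation (11) therefore proves Eq. (2) for the first version of the protocol. The required squeezing rate is

$$\kappa=\frac{6Jr_0}{t_c}\le CV_0\,\frac{JK\Theta N^4S^2r_0^2}{\delta}. \tag{35}$$

## V. Squeezing with coherent drives

### A. Overview

A classical field in the spot $|z\rangle$ generates the drive (23) by four-wave mixing. It also produces two unwanted terms: a potential as strong as the squeezing, and a cubic interaction. We flatten the potential by giving the surrounding orbitals the same mean intensity as the spot. We cancel the cubic term by modulating the field so that its mean vanishes. All parameters of Sec. IV keep their values.

### B. Modeling

We first shift all drive frequencies by $4\kappa$, which adds $-4\kappa\hat N$ to the Hamiltonian in the corresponding rotating frame. We then displace the field, $a_m\to a_m+\alpha_m(t)$. The dissipator in Eq. (6) keeps its form, apart from a linear term that can be moved into $H$. Let $h(\alpha)$ denote $h$ with each $a_m$ replaced by $\alpha_m$, and choose

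$$\lambda_m=\lambda_m^{(0)}+i\dot\alpha_m+\Big(4\kappa+\frac{i\gamma}2\Big)\alpha_m-V_0\frac{\partial h(\alpha)}{\partial\alpha_m^*}, \tag{36}$$

where $\lambda^{(0)}$ describes the drive $UX_*U^\dagger$. All other linear terms then cancel. Up to a constant, the Hamiltonian in the displaced frame is

$$V_0(h+h_3+h_2)-4\kappa\hat N+UX_*U^\dagger .$$

Writing $\alpha(w)$ for the displacement of $b_w$, Eq. (8) gives

$$\begin{aligned}h_3&=2\int\frac{d^2w}{\pi}\big[\alpha(w)\,b_w^{\dagger2}b_w+{\rm H.c.}\big],\\h_2&=\int\frac{d^2w}{\pi}\big[4|\alpha(w)|^2b_w^\dagger b_w+\alpha(w)^2b_w^{\dagger2}+\alpha^*(w)^2b_w^2\big].\end{aligned} \tag{37}$$

We apply Sec. II D to the master equation in this frame, where the loss acts only on the fluctuations about $\alpha$.

During the pulse at point $z$ with phase $\varphi$, we take

$$\alpha=\sqrt{\frac{\kappa}{V_0}}\Big\{\sqrt2\,e^{i\theta}\sin(\omega t)\,\phi_{0,z}+\sum_{p=1}^P\big[\sin(2p\,\omega t)+i\sin((2p+1)\omega t)\big]\phi_{p,z}\Big\}, \tag{38}$$

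with $e^{2i\theta}=ie^{i\varphi}\,{\rm sgn}\,\dot r$. The number $P$ and the frequency $\omega$ are fixed below. Each half pulse will contain a whole number of periods $2\pi/\omega$, so $\alpha$ is continuous and vanishes at $t=0$ and $t=T$. Its photon number $\sum_m|\alpha_m|^2$ never exceeds

$$n_{\rm cl}=2(P+1)\kappa/V_0 .$$

Over one period, the coefficients inside the braces have zero mean and unit mean squared modulus. Products of two different coefficients average to zero, with or without complex conjugation. The mean square is $e^{2i\theta}$ for $p=0$ and zero otherwise. Hence $h_3$ averages to zero, and the average of $h_2$ over a period is given by

$$V_0\langle h_2\rangle_\omega=H_{\rm sq}+4\kappa(\hat N-D), \tag{39}$$

$$D=\int\frac{d^2w}{\pi}\sum_{p>P}e^{-|w-z|^2}\frac{|w-z|^{2p}}{p!}\;b_w^\dagger b_w .$$

The term $4\kappa\hat N$ cancels against the frequency shift, and $D$ describes the edge of the illuminated region. Passing to the frame $U(t)$, we obtain the generator

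$$\tilde G=G+Y_2-4\kappa\,U^\dagger DU,\qquad Y_2=V_0U^\dagger\big(h_3+h_2-\langle h_2\rangle_\omega\big)U . \tag{40}$$

### C. Residual errors

We first show that the edge term barely acts on $\psi_1$. In the basis centered at $z$, the operator $D$ is diagonal, and the coefficient of $b^\dagger b$ is $2^{-(P+1)}$. Thus $\|U^\dagger DU-D\|\le CNS\,2^{-P}$.

The Poisson tail in $D$ is at most

$$(4/5)^Pe^{|w-z|^2/4}\le(4/5)^Pe^{R^2/2}e^{|w|^2/2}.$$

In the basis centered at the origin, the potential $e^{|w|^2/2}$ is diagonal with entries $2^{m+1}$. The one-photon operator $D_1$ corresponding to $D$ lies between $0$ and $1$, so

$$D_1^2\le D_1\le(4/5)^Pe^{R^2/2}\,2^{\hat L+1}.$$

Summing over photons with the Cauchy–Schwarz inequality gives

$$\|D\psi_1\|\le CN(4/5)^{P/2}e^{R^2/4}\,\|2^{\hat L/2}\psi_1\| . \tag{41}$$

To bound the last factor, consider any pulse and let $v_m$ be the components of its spot. Then $U^\dagger a_mU=a_m+v_m(U^\dagger bU-b)$, so each field operator in $G_0$ carries at most two copies of $v$. Conjugation by $2^{\hat L/2}$ leaves the kernels of $h$ and $\hat N$ unchanged. It replaces each copy of $v$ by $2^{\pm m/2}v_m$, whose norm is at most $e^{R^2/2}$. There are at most eight copies, and hence

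$$\|2^{\hat L/2}G_0\,2^{-\hat L/2}\|\le Cg\,e^{4R^2}.$$

Since $\psi_0\in\mathcal B$ and $gt_c\le1$, it follows that $\|2^{\hat L/2}\psi_1\|\le C2^{N^2}e^{4R^2}$. The integrated residual from the edge term is therefore at most $C\kappa TNS\,e^{5R^2}(4/5)^{P/2}$. This is at most $C\delta$ for

$$P=\big\lceil50R^2+10\ln(\kappa TNS/\delta)\big\rceil . \tag{42}$$

Next we remove the oscillating term $Y_2$. Set $\tilde g=n_{\rm cl}\,g$, and note that $n_{\rm cl}\ge1$. The counting rule of Sec. II D gives $\|Y_2\|,\|\partial_rY_2\|,\|\tilde G\|\le C\tilde g$. At fixed $r$, the integral of $Y_2$ over a period vanishes. Since $r$ changes at the rate $\kappa$, each complete period contributes at most $C\tilde g\kappa/\omega^2$ to $F_2=\int_0^tY_2\,dt'$. An incomplete period contributes at most $C\tilde g/\omega$. Thus

$$\|F_2\|\le C\tilde g(1+\kappa T)/\omega .$$

We apply Eq. (12) once more, with the trial state $\psi_2=(1-iF_2)\psi_1$, which has at most $N+8$ photons. The additional integrated residual and the difference $\psi_2(T)-\psi_1(T)$ are together at most $C(1+\tilde gT)\max_t\|F_2\|$. We take $\omega$ to be the smallest multiple of $2\pi\kappa/r_0$ satisfying

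$$\omega\ge\tilde g\,(1+\kappa T)(1+\tilde gT)/\delta . \tag{43}$$

These errors are then at most $C\delta$, and each half pulse contains a whole number of periods.

Combining both estimates with Eqs. (34) and (11) proves Eq. (2) with coherent drives alone. The displacement and the squeezing vanish at time $T$, and the rotating frames change $\Phi_N$ only by a phase. From Eq. (35),

$$n_{\rm cl}\le C\,PJK\Theta N^4S^2r_0^2/\delta . \tag{44}$$

Each of $P$, $J$, and $K$ is $\tilde O(N^2)$, so Eqs. (3) and (13) give Eq. (4). Equations (36), (38), and (43) show that the drive amplitudes and modulation frequencies are polynomially bounded.

### D. Necessity of a strong field

With coherent drives, some power of $\gamma/V_0$ in the photon number is unavoidable. Consider any evolution under Eqs. (5) and (6) that starts in the vacuum. Let $\beta_m=\langle a_m\rangle$ and $n_f=\langle\hat N\rangle-\|\beta\|^2$. The drives do not change $n_f$. By the Cauchy–Schwarz inequality,

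$$\Big|\sum_m\beta_m^*\langle[a_m,h]\rangle\Big|\le\|\beta\|\,\langle\hat N\rangle^{1/2}\langle\hat N^2\rangle^{1/2}\le\langle\hat N^2\rangle ,$$

and therefore $\dot n_f\le-\gamma n_f+2V_0\langle\hat N^2\rangle$.

Let $|\beta\rangle$ be the coherent state with amplitudes $\beta_m$. Then $n_f\ge1-\langle\beta|\rho|\beta\rangle$. Its Poisson statistics imply $|\langle\beta|\Phi_N\rangle|\le e^{-1/2}$, so the projectors onto $|\beta\rangle$ and $\Phi_N$ sum to at most $1+e^{-1/2}$. A fidelity of $0.9$ thus requires $n_f\ge0.9-e^{-1/2}>1/4$. It follows that

$$\max_t\langle\hat N^2\rangle^{1/2}\ge\sqrt{\gamma/(8V_0)} . \tag{45}$$

We have not determined the optimal power.

## VI. Summary and outlook

We have shown that the ratio of interaction to loss sets no limit on the size or fidelity of the Laughlin states that can be prepared in the twisted-cavity model. A squeezed spot scanned across the Landau level amplifies the contact pseudopotential more than it amplifies the loss, and the medium's own nonlinearity can supply the squeezing. The material requirement (1) is thereby replaced by a polynomial requirement on the drives.

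The result is a statement about the model of Eqs. (5) and (6), which the protocol uses at high intensity. In a real cavity, the modulation frequencies and nonlinear shifts must stay below the cyclotron frequency. The loss must remain linear, and the drives must be stable and calibrated to the matrix elements $c_n$. The interaction must also keep its Kerr form at large density, which favors weakly nonlinear media over Rydberg ensembles that saturate. Where Eq. (1) can be met, the protocol of Ref. [10] is far less demanding.

Our exponents come from worst-case estimates and can probably be reduced. For example, we scan an area of order $N^2$ although the droplet covers an area of order $N$. Sections IV and V also use only the properties listed in Sec. III A, so any faster lossless protocol with those properties would lower the cost.

Finally, the scan suggests a route to quasiholes. By Eq. (25), dwelling longer at a point $z$ adds a multiple of $b_z^{\dagger2}b_z^2+2b_z^\dagger b_z$ at leading order. On the zero modes, this acts as the pointlike pinning potential used in Ref. [10]. Whether quasiholes can be created and braided in this way at polynomial cost remains open.
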